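\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\tha}{\theta}
\newcommand{\T}{\mathbb T}

\begin{document}
\title[An elliptic transformation with two families of variables]
{An elliptic hypergeometric transformation formula with two families of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C_n$ elliptic Jackson summation conjectured by Warnaar and proved by
Rosengren is a degenerate case of Rains's $W(E_7)$ integral transformation.
We extend this transformation to an integral over two coupled families of
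variables, in which the bases $q$ and $t$ have opposite roles. We also extend
the summation itself to pairs of partitions.
\end{abstract}
\maketitle

\section{Introduction}

Elliptic hypergeometric functions are sums and integrals built from theta
functions, much as classical hypergeometric functions are built from linear
factors. In one variable, the basic identities are the Jackson summation and
Bailey transformation of Frenkel and Turaev \cite{ft} and the beta integral of
Spiridonov \cite{sp}.

Warnaar \cite{w} conjectured a multivariable Jackson summation of type $C_n$,
indexed by the partitions inside a rectangle. It depends on a nome $p$ and two
bases $q$ and $t$. Rosengren \cite{ro} proved the conjecture, and also showed
that conjugation of partitions interchanges $q$ and $t^{-1}$ in such sums.
Another proof is given in \cite{in}, and the corresponding Bailey
transformation was obtained in \cite{cg,r1}. Van Diejen and Spiridonov
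\cite{ds} recognized the sum as a sum of residues of an elliptic Selberg
integral. Rains \cite{r2} evaluated that integral, and proved more generally
that its eight-parameter extension is symmetric under the Weyl group $W(E_7)$.
This transformation contains all the identities just mentioned; see \cite{rw}
for a survey.

Rains's integrals, including their extensions by interpolation functions and
kernels \cite{r2,r3}, treat the two bases quite differently: $q$ is a nome of
the elliptic gamma function, while $t$ is a coupling constant. Rosengren's
duality survives only for formal power series continued in the dimension
\cite{r3}.

Our purpose is to show that Rains's integral is the case $m=0$ of a convergent
$(n+m)$-fold integral in which $q$ and $t$ are on an equal footing, and that
the $W(E_7)$ symmetry holds for all $n$ and $m$ (Theorem \ref{main}). The
quantity $t^n$, through which the dimension enters Rains's formula, is replaced
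by $t^nq^{-m}$. We also obtain a Bailey transformation and a Jackson summation
over pairs of partitions (Theorem \ref{bailey} and Corollary \ref{jackson}).
The latter is the main theorem of \cite{ro} when one partition is absent. We
have not found these two sums in the literature, but they are discrete forms of
Rains's transformation and we derive them from it. The main new result is
Theorem \ref{main}.

Selberg integrals with two families of variables go back to Dotsenko and Fateev
\cite{df}. Weights of this kind, of type $A$, occur for super-Macdonald
polynomials \cite{ahl} and for intersecting defects in gauge theory
\cite{glpp,kn}. Closest to our integrand is the weight function of Atai's
deformed van Diejen operator \cite{a}. The two agree essentially up to a
half-period shift of one family and a choice of quasi-constants. These choices
do not affect the difference equations, but they do affect the integral. We
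know of no earlier transformation formula for such an integral.

Our method of passing between integrals and sums is due to Rains \cite{r3}. One
expands both sides around $p=0$ and compares the coefficients on a Zariski
dense set of parameters, where the integrals reduce to finite sums. We apply it
twice, in opposite directions and with different scalings of the parameters.
The two applications are linked by an extension of Rosengren's duality
(Proposition \ref{dual}).

\section{Notation and statement of results}

Let $p$, $q$, $t$ be non-zero and of modulus less than $1$, and fix $\ka$ with
$\ka^2=pqt$. We write
\begin{gather*}
\tha(z)=\prod_{i\geq0}(1-zp^i)(1-p^{i+1}/z),\qquad
\Ga_{p,q}(z)=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\\
G(z)=\prod_{i,j,k\geq 0}(1-p^iq^jt^kz)(1-p^{i+1}q^{j+1}t^{k+1}/z).
\end{gather*}
Several arguments, or signs $\pm$ in exponents, indicate products. The
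following relations will be used freely:
\begin{gather*}
\tha(pz)=\tha(1/z)=-\tha(z)/z,\qquad \tha(p/z)=\tha(z),\\
\Ga_{p,q}(qz)=\tha(z)\Ga_{p,q}(z),\qquad \Ga_{p,q}(pq/z)=1/\Ga_{p,q}(z),\\
G(tz)=\Ga_{p,q}(z)G(z),\qquad G(qz)=\Ga_{p,t}(z)G(z),\qquad G(\ka^2/z)=G(z).
\end{gather*}
The elliptic Selberg density with parameters $u=(u_r)$ is
\begin{multline*}
\De_n(x;u;q,t)=\frac{\big((p;p)_\infty(q;q)_\infty\Ga_{p,q}(t)\big)^n}{2^nn!}\\
\times\prod_{1\leq i<j\leq n}\frac{\Ga_{p,q}(tx_i^\pm x_j^\pm)}{\Ga_{p,q}(x_i^\pm x_j^\pm)}
\prod_{i=1}^n\frac{\prod_r\Ga_{p,q}(u_rx_i^\pm)}{\Ga_{p,q}(x_i^{\pm2})},
\end{multline*}
where $(z;q)_\infty=\prod_{j\geq0}(1-zq^j)$. Integrals over the torus $\T^n$
are taken with respect to normalized Haar measure.

For $n,m\geq0$, put $T=t^nq^{-m}$. We call $u=(u_1,\dots,u_8)$
\emph{admissible} for $(n,m)$ if
\begin{equation}\label{adm}
T^2u_1\dotsm u_8=\ka^4,\qquad |\ka|<|u_r|<1,\qquad |\ka|<\min(|q|,|t|).
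\end{equation}
For such $u$, put $b_r=\ka/u_r$ and define
\begin{gather*}
I_{n,m}(u)=\int_{\T^n\times\T^m}
\frac{\De_n(x;u;q,t)\,\De_m(y;b;t,q)}
{\prod_{i=1}^n\prod_{j=1}^m\tha(\ka x_i^\pm y_j^\pm/q)},\\
Z_{n,m}(u)=I_{n,m}(u)\prod_{1\leq r<s\leq8}G(u_ru_s).
\end{gather*}
By \eqref{adm}, the integrand has no poles on the torus. Since
$\tha(\ka x^\pm y^\pm/q)=\tha(\ka x^\pm y^\pm/t)$, both $I_{n,m}$ and $Z_{n,m}$
are unchanged by
\begin{equation}\label{sym}(n,m,q,t,u)\mapsto(m,n,t,q,b).\end{equation}

\begin{theorem}\label{main}
Let $v^2=\ka^2/(Tu_1u_2u_3u_4)$ and
\begin{equation}\label{refl}
u'=(u_1v,u_2v,u_3v,u_4v,u_5/v,u_6/v,u_7/v,u_8/v).
\end{equation}
If $u$ and $u'$ are admissible for $(n,m)$, then $Z_{n,m}(u)=Z_{n,m}(u')$.
Equivalently,
\begin{equation}\label{tr}
I_{n,m}(u)=P(u)\,I_{n,m}(u'),\qquad
P(u)=\prod_{\substack{1\leq r<s\leq4\\ \text{or }5\leq r<s\leq8}}
\frac{G(Tu_ru_s)}{G(u_ru_s)}.
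\end{equation}
\end{theorem}

The two forms agree because, for instance,
$G(u_3'u_4')=G(\ka^2/Tu_1u_2)=G(Tu_1u_2)$. Together with the permutations of
the $u_r$, the reflection \eqref{refl} generates $W(E_7)$. We write $V=v^2$
throughout.

On a hypersurface in parameter space, one family can be integrated out.

\begin{corollary}\label{red}
Let $n\geq1$, $u_7u_8=pq^{m+1}$, $v^2=t^{n-1}u_5u_6$ and
$$\hat u=(u_1v,u_2v,u_3v,u_4v,t^nu_5/v,t^nu_6/v,u_7/v,u_8/v).$$
If $u$ is admissible for $(n,m)$ and $\hat u$ for $(0,m)$, then
$Z_{n,m}(u)=Z_{0,m}(\hat u)$.
\end{corollary}

For $m=0$, this is the elliptic Selberg integral \eqref{sel} below.

To state the finite identities, let $(z)_k=\Ga_{p,q}(zq^k)/\Ga_{p,q}(z)$ for
$k\in\mathbb Z$, let $(z)_{N^n}=\prod_{j=1}^n(zt^{1-j})_N$, and let $\La_{nN}$
be the set of partitions $N\geq\la_1\geq\dots\geq\la_n\geq0$. Fix
$n_1,n_2,N_1,N_2\geq0$ and put $\ell=n_1+n_2$, $\delta=n_1N_1+n_2N_2$. Let
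$a=(a_1,\dots,a_8)$ be generic subject to $t^{2\ell-2}a_1\dotsm a_8=q^2$ and
\begin{equation}\label{term}
a_ia_{i+4}t^{n_i-1}q^{N_i}=1,\qquad i=1,2,
\end{equation}
where the $i$th condition is omitted if $n_i=0$. Put $\al_i=a_it^{n_i-1}$ and
\begin{equation}\label{z}
z=(a_1t^{n_1-1},\dots,a_1t,a_1,\ a_2t^{n_2-1},\dots,a_2t,a_2).
\end{equation}
Summing over $k\in\La=\La_{n_1N_1}\times\La_{n_2N_2}\subset\mathbb Z^\ell$, we
define
\begin{multline*}
S(a)=\sum_{k\in\La}\prod_{i=1}^\ell\left(\frac{\tha(z_i^2q^{2k_i})}{\tha(z_i^2)}\,
q^{k_i}t^{2(i-1)k_i}\prod_{r=1}^8\frac{(a_rz_i)_{k_i}}{(qz_i/a_r)_{k_i}}\right)\\
\times\prod_{1\leq i<j\leq\ell}\,\prod_{\sigma=\pm1}
\frac{\tha(z_iz_j^\sigma q^{k_i+\sigma k_j})}{\tha(z_iz_j^\sigma)}
\frac{(tz_iz_j^\sigma)_{k_i+\sigma k_j}}{(qz_iz_j^\sigma/t)_{k_i+\sigma k_j}}.
\end{multline*}
Finally, with $R_i=N_i^{n_i}$, let
$$\Omega(a)=\frac{(q\al_1/a_6,q\al_1a_2/t)_{R_1}(q\al_2t^{-n_1}/a_5)_{R_2}}
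{(q\al_1\al_2)_{R_1}}\prod_{i=1}^2\frac{(q\al_i/a_7,q\al_i/a_8)_{R_i}}{(q\al_i^2)_{R_i}}.$$

\begin{theorem}\label{bailey}
Let $V=v^2=qt^{1-\ell}/(a_1a_2a_3a_4)$ and define $a'$ as in \eqref{refl}. Then
$$S(a)=V^{-\delta}\,\frac{\Omega(a')}{\Omega(a)}\,S(a').$$
\end{theorem}

\begin{corollary}\label{jackson}
If $a_3a_4=q$, so that $a_3$ and $a_4$ cancel from the summand and
$V=t^{1-\ell}/(a_1a_2)$, then $S(a)=V^{-\delta}\,\Omega(a')/\Omega(a)$.
\end{corollary}

Take $(n_1,N_1,n_2)=(n,N,0)$, $A=\al_1^2$ and
$(b,c,d,e)=\al_1\cdot(a_2,a_6,a_7,a_8)$, so that $bcdet^{n-1}=A^2q^{N+1}$. Then
$S(a)$ is Warnaar's sum, and Corollary \ref{jackson} evaluates it as
$$b^{nN}\frac{(Aq,Aq/bc,Aq/bd,Aq/be)_{N^n}}{(Aq/b,Aq/c,Aq/d,Aq/e)_{N^n}}
=\frac{(Aq,Aq/bc,Aq/bd,Aq/cd)_{N^n}}{(Aq/b,Aq/c,Aq/d,Aq/bcd)_{N^n}}.$$
This is \cite[Theorem 2.1]{ro}.

We will rely on the following results of Rains
\cite[Theorems 6.1 and 9.7]{r2}; see also \cite{rw}.

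\begin{lemma}\label{rains}
For $m=0$, \eqref{tr} holds whenever $t^{2n-2}u_1\dotsm u_8=p^2q^2$ and all
$|u_r|,|u_r'|<1$. Moreover, if $t^{2n-2}u_1\dotsm u_6=pq$ and all $|u_r|<1$,
then
\begin{equation}\label{sel}
\int_{\T^n}\De_n(x;u_1,\dots,u_6;q,t)=\prod_{j=0}^{n-1}\Big(\Ga_{p,q}(t^{j+1})
\prod_{1\leq r<s\leq6}\Ga_{p,q}(t^ju_ru_s)\Big).
\end{equation}
\end{lemma}

\section{Two lemmas}

In all proofs we assume that $q$ and $t$ are algebraically independent over
$\mathbb Q$. The general case follows by continuity.

\subsection*{Expansion at $p=0$}
From the functional equation of $\Ga_{p,q}$,
\begin{equation}\label{step}
\frac{\De_\ell(\dots,qx_i,\dots;a;q,t)}{\De_\ell(x;a;q,t)}=\frac{A_i(x_i)}{A_i(1/qx_i)},
\end{equation}
where
$$A_i(\zeta)=\frac{\prod_r\tha(a_r\zeta)}{\tha(\zeta^2,q\zeta^2)}
\prod_{j\neq i}\frac{\tha(t\zeta x_j^\pm)}{\tha(\zeta x_j^\pm)}.$$
For four parameters $c_r$ and $p=0$, we denote $A_i$ by $A_i^0$. The density is
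then a constant multiple of Koornwinder's weight
$$w(x;c)=\prod_{i<j}\frac{(x_i^\pm x_j^\pm;q)_\infty}{(tx_i^\pm x_j^\pm;q)_\infty}
\prod_{i=1}^\ell\frac{(x_i^{\pm2};q)_\infty}{\prod_{r=1}^4(c_rx_i^\pm;q)_\infty}.$$
We call a Laurent polynomial symmetric if it is invariant under permutations
and inversions of the $x_i$. Koornwinder \cite{k} showed that the operator
$$\mathcal Df=\sum_{i=1}^\ell\sum_{\sigma=\pm1}A_i^0(x_i^\sigma)
\big(f(\dots,q^\sigma x_i,\dots)-f(x)\big)$$
is triangular on the basis of symmetric monomials $m_\la$. Its matrix entries
are polynomials in $c$, with diagonal
$$E_\la=\sum_{i=1}^\ell\left(q^{-1}c_1c_2c_3c_4t^{2\ell-i-1}(q^{\la_i}-1)
+t^{i-1}(q^{-\la_i}-1)\right).$$
It is symmetric with respect to $w$, so $\int_{\T^\ell}(\mathcal Df)\,w=0$ when
all $|c_r|<1$.

We have $E_\la\neq0$ for all $\la\neq0$ if $c_1c_2c_3c_4$ is generic, zero, or
of the form $t^{2-\ell}q^{-N}$. Indeed, in the last two cases $E_\la$ is a
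polynomial in $t$ with constant term $q^{-\la_1}-1$.

\begin{lemma}\label{fun}
Suppose that $E_\la\neq0$ for $\la\neq0$. There is a linear functional $L_c$ on
symmetric Laurent polynomials, with $L_c(1)=1$, having the following
properties.
\begin{enumerate}
\item Each $L_c(m_\la)$ is a polynomial in $c$ divided by a product of factors
$E_\mu$. In particular, it is a polynomial in $c_1$, $c_2$ when $c_3=c_4=0$.
\item If all $|c_r|<1$, then $\int_{\T^\ell}fw=L_c(f)\int_{\T^\ell}w$.
\item Let $c=(a_1,a_5,a_2,a_6)$ be generic subject to \eqref{term}, where we
also allow $a_2=a_6=0$ if $n_2=0$. Let $z$ be as in \eqref{z} and
$w_k=w(zq^k;c)/w(z;c)$. Then $\sum_{k\in\La}w_k\neq0$ and
$$L_c(f)=\sum_{k\in\La}w_kf(zq^k)\Big/\sum_{k\in\La}w_k.$$
\end{enumerate}
\end{lemma}

Here and below, a quotient such as $w_k$ means the product of the ratios
\eqref{step} along a chain in $\La$ from $0$ to $k$. It does not depend on the
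chain, being a specialization of the corresponding quotient for generic $z$.

\begin{proof}
By triangularity, the conditions $L_c(1)=1$ and $L_c\circ\mathcal D=0$
determine $L_c(m_\la)$ recursively, and every functional annihilating the image
of $\mathcal D$ is a multiple of $L_c$. This gives (1) and (2).

For (3), let $x=zq^k$ with $k\in\La$, and let $e_i$ be the $i$th unit vector.
No denominator in $A_i^0(x_i^{\pm1})$ vanishes. We have $A_i^0(x_i)=0$ exactly
when $k+e_i\notin\La$, the vanishing factor being $1-tx_i/x_{i-1}$, $1-a_5x_i$
or $1-a_6x_i$. Similarly, $A_i^0(1/x_i)=0$ exactly when $k-e_i\notin\La$,
because of $1-tx_{i+1}/x_i$, $1-a_1/x_i$ or $1-a_2/x_i$. Thus the $w_k$ are
finite and non-zero. By \eqref{step}, the terms of
$\sum_kw_k(\mathcal Df)(zq^k)$ cancel in pairs, so
$\sum_k w_kf(zq^k)=L_c(f)\sum_kw_k$. Symmetric Laurent polynomials separate the
points $zq^k$, and hence $\sum_k w_k\neq0$.
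\end{proof}

When $c_3=c_4=0$, Gustafson's integral \cite{g} reads
\begin{equation}\label{gus}
\int_{\T^\ell}w=\frac{C}{\prod_{j=0}^{\ell-1}(t^jc_1c_2;q)_\infty},
\end{equation}
with $C\neq0$ depending only on $\ell$, $q$ and $t$.

Now put $p=\ep^4$ and $\ka=\ep^2\sqrt{qt}$. A quantity has \emph{order} $e$ if
it equals $\ep^e\tau$ with $\tau$ independent of $\ep$. We write $f\sim g$ if
$f/g$ is independent of $\ep$. Recall that
$$\log\Ga_{p,q}(z)=\sum_{k\geq1}\frac{z^k-(pq/z)^k}{k(1-p^k)(1-q^k)}.$$
If $z$ has order $1$, $2$ or $3$, then $\Ga_{p,q}(z)=1+O(\ep)$ is holomorphic
at $\ep=0$, and its Taylor coefficients are Laurent polynomials in $\tau$. The
same holds for $\tha(z)$ and $G(z)$. It also holds for $\Ga_{p,q}$ and $G$ in
orders $0$ and $4$, after removing a factor independent of $\ep$.

Consequently, if all parameters $a_r$ have order $0$, $1$ or $2$, and at most
four have order $0$, then
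\begin{equation}\label{F}\De_\ell(x;a;q,t)=C\,w(x;c)F(x;a).\end{equation}
Here $C$ depends only on $\ell$, $q$, $t$, and $c$ lists the parameters of
order $0$, padded with zeros. The series $F=1+O(\ep)$ converges for small
$\ep$, locally uniformly in $x\in(\mathbb C^\ast)^\ell$. Its coefficients are
symmetric Laurent polynomials in $x$, and Laurent polynomials in the rescaled
parameters. We apply $L_c$ to such series coefficientwise.

\subsection*{A product identity}
If $f=\sum_\omega n_\omega\,\omega$ is a formal integer combination of
monomials in the parameters, we write $G[f]=\prod_\omega G(\omega)^{n_\omega}$,
and likewise for $\Ga$ and $\tha$. Thus
$$G[(t-1)f]=\Ga_{p,q}[f],\quad G[(q-1)f]=\Ga_{p,t}[f],\quad
G[(q-1)(t-1)f]=\tha[f].$$
We write $f\equiv g$ if $f-g$ is a combination of expressions
$\omega-\ka^2/\omega$. In that case $G[f]=G[g]$.

\begin{lemma}\label{prod}
Let $T=s_1s_2$ and $V=\ka^2/(Ta_1a_2a_3a_4)=Ta_5a_6a_7a_8/\ka^2$, and let
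$P(a)$ be as in \eqref{tr}. Put $U_1=a_1+\dots+a_4$, $U_2=a_5+\dots+a_8$ and
$$X(U;d_1,d_2)=\sum_{i=1}^2(U-d_i)d_i(s_i-1)+d_1d_2(s_1-1)(s_2-1).$$
Then, for any $d_1$ and $d_2$,
\begin{equation}\label{pi}
P(a)\,G\big[(V-1)X(U_1;a_1,a_2)+(V^{-1}-1)X(U_2;d_1,d_2)\big]=G\big[(1-V^{-1})H\big],
\end{equation}
where, with $g_i=a_{i+4}/d_i$ and $D_i=(g_i-1)(s_i-1)$,
$$H=\sum_{i=1}^2(a_7+a_8-d_i)d_iD_i+d_1d_2(g_1s_1D_2+g_2s_2D_1-D_1D_2).$$
In particular, $H$ is symmetric in $g_1$ and $s_1$.
\end{lemma}

\begin{proof}
We have
$$X(U_2;a_5,a_6)=(T-1)a_5a_6+(a_7+a_8)\big((s_1-1)a_5+(s_2-1)a_6\big).$$
The definition of $V$ gives $(T-1)a_7a_8\equiv-(T-1)a_5a_6/V$ and
$$(T-1)a_5a_7=(s_1-1)a_5a_7+(T-s_1)a_5a_7\equiv(s_1-1)a_5a_7-(s_2-1)a_6a_8/V.$$
There are analogous relations for $a_5a_8$, and for $a_6a_7$ and $a_6a_8$ with
$s_1$ and $s_2$ interchanged. Adding them,
$$(T-1)\sum_{5\leq r<s\leq8}a_ra_s\equiv(1-V^{-1})X(U_2;a_5,a_6).$$
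In the same way, $(T-1)\sum_{r<s\leq4}a_ra_s\equiv(1-V)X(U_1;a_1,a_2)$. Hence
\eqref{pi} holds with $H=X(U_2;a_5,a_6)-X(U_2;d_1,d_2)$. Substituting
$a_{i+4}=g_id_i$, this becomes
$$\sum_{i=1}^2(a_7+a_8-d_i)d_iD_i
+d_1d_2\big(g_1s_1g_2s_2-(g_1+s_1-1)(g_2+s_2-1)\big).$$
It remains to note that $g_i+s_i-1=g_is_i-D_i$.
\end{proof}

\section{Proof of Theorem \ref{bailey}}

We first pass to the normalization of Lemma \ref{rains}. Replace $a_3$ and
$a_7$ by $a_3/p$ and $a_7/p$ in the definitions of $S$ and $\Omega$, so that
from now on
\begin{equation}\label{bal}
t^{2\ell-2}a_1\dotsm a_8=p^2q^2,\qquad V=\ka^2/(t^\ell a_1a_2a_3a_4).
\end{equation}
The term of $S(a)$ with index $k$ is then
$\De_\ell(zq^k;a;q,t)/\De_\ell(z;a;q,t)$. Indeed, when this quotient is
expressed through the theta functions in $S(a)$, each pair $i<j$ contributes
the monomial $t^{-2k_i}$ and each $z_i$ the monomial $q^{k_i}t^{(2\ell-2)k_i}$.

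Put $s_i=t^{n_i}$, $d_i=1/\al_i$ and
$B_i=\sum_{j=1}^{N_i}\sum_{h=0}^{n_i-1}d_iq^{-j}t^h$, and let
$$K=\sum_{i=1}^2B_i(a_7+a_8-d_i)+B_1\big(a_6+d_2(s_2-1)\big)+B_2a_5s_1.$$
Inverting all monomials in $K$ gives the arguments of the theta functions in
$\Omega(a)$, apart from the shift of $a_7$. The sum of the coefficients of $K$
is $2\delta$, and $\delta$ of its terms contain $a_7$. Since
\begin{equation}\label{shift}
\frac{\tha(p\omega/V)}{\tha(p\omega)}=V\frac{\tha(\omega/V)}{\tha(\omega)}
=\frac{\tha(V/\omega)}{\tha(1/\omega)},
\end{equation}
the theorem is equivalent to
\begin{equation}\label{fin}\frac{S(a)}{S(a')}=\frac{\tha[K/V]}{\tha[K]}.\end{equation}

Let $a_3,a_4,a_7,a_8$ have order $2$, and let the other $a_r$ and $v$ have
order $0$. For the moment we do not impose \eqref{term}. Put
$c=(a_1,a_5,a_2,a_6)$, and define $c'$ similarly. Dividing the transformation
in Lemma \ref{rains} by its value at $\ep=0$ and using Lemma \ref{fun}(2), we
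get
$$L_cF(\cdot\,;a)=\frac{P(a)}{P(a)|_{\ep=0}}\,L_{c'}F(\cdot\,;a')$$
on a non-empty open set of parameters. The coefficient of each power of $\ep$
is a rational function whose denominator involves only monomials and the
$E_\la$. We may therefore impose \eqref{term}, which is preserved by
$a\mapsto a'$. By \eqref{F}, the term of $S(a)$ with index $k$ is
$w_kF(zq^k;a)/F(z;a)$. Thus Lemma \ref{fun}(3) gives
\begin{equation}\label{e1}
\frac{S(a)}{S(a')}\sim P(a)\,\frac{F(vz;a')}{F(z;a)}.
\end{equation}

In the last quotient, the factors whose arguments contain $z_i/z_j$, $a_r/z_i$
with $r\leq4$, or $a_rz_i$ with $r\geq5$ cancel. Up to a factor independent of
$\ep$, what remains of $F(z;a)$ is $\Ga_{p,q}[\chi(z,U_1)+\chi(z^{-1},U_2)]$,
where
$$\chi(z,U)=(t-1)\sum_{i<j}z_iz_j-\sum_iz_i^2+U\sum_iz_i.$$
The reflection multiplies $\chi(z,U_1)$ by $V$ and $\chi(z^{-1},U_2)$ by
$V^{-1}$. For a single progression $z=(d,dt,\dots,dt^{h-1})$ one has
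\begin{equation}\label{geo}
(t-1)\sum_iz_i=d(t^h-1),\qquad (t-1)\sum_{i<j}z_iz_j-\sum_iz_i^2=-d\sum_iz_i.
\end{equation}
Now $z$ consists of two such progressions starting at $a_1$ and $a_2$, and
$z^{-1}$ of two starting at $d_1$ and $d_2$. Hence
$$(t-1)\chi(z,U_1)=X(U_1;a_1,a_2),\qquad(t-1)\chi(z^{-1},U_2)=X(U_2;d_1,d_2).$$
By Lemma \ref{prod}, \eqref{e1} becomes $S(a)/S(a')\sim G[(1-V^{-1})H]$. Here
$g_i=q^{-N_i}$ unless $n_i=0$, so $d_iD_i=-(q-1)(t-1)B_i$ and
\begin{equation}\label{HK}H=-(q-1)(t-1)K.\end{equation}
We conclude that the quotient $Q$ of the two sides of \eqref{fin} is
independent of $\ep$.

We claim that $Q$ is invariant under $v\mapsto pv$, with $a_1,a_2,a_3,a_5,a_6$
and $a_7$ fixed. This replaces $a_4$ by $a_4/p^2$ and $a_8$ by $p^2a_8$. By
\eqref{bal}, $A_i(\zeta)$ is invariant under multiplying $\zeta$ or any $x_j$
by $p$. Replacing $(a_r,a_s)$ by $(pa_r,a_s/p)$ multiplies it by a constant. It
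follows from \eqref{step} that $S(a)$ and $S(a')$ are both invariant.

Next, let $\Pi$ be the product of the monomials in $K$, with multiplicities.
Exactly $\delta$ terms of $K$ contain $a_8$. Using
$\tha(p^2\omega)=\tha(\omega)/p\omega^2$ and
$\tha(\omega/p^2)=\omega^2\tha(\omega)/p^3$, we find that the right-hand side
of \eqref{fin} is multiplied by $\Pi^2/(pV)^{2\delta}$. The product of the
squares of the monomials in $B_i$ is $(a_{i+4}d_it^{n_i-1}/q)^{n_iN_i}$.
Therefore
$$\Pi=(a_5a_6a_7a_8t^{\ell-1}/q)^\delta=(pV)^\delta,$$
which proves the claim.

Thus $Q$ is a meromorphic function of $v$, independent of $p$, and invariant
under $v\mapsto pv$ for all small $p$. It is then constant in $v$, and it
equals $1$ at $v=1$. This proves \eqref{fin} and Theorem \ref{bailey}.

Corollary \ref{jackson} follows because there $a_1'a_2't^{\ell-1}=1$. The term
of $S(a')$ with index $k=(\la,\mu)$ contains the factor $(1)_{\la_1+\mu_1}$,
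where $\la_1$ or $\mu_1$ is read as $0$ if that partition is absent. No
denominator vanishes, so $S(a')=1$.

\section{Duality}

We now identify a discrete version of $I_{n,m}$ with a sum $S(a)$. Let
$\rho(x,y)$ be the integrand of $I_{n,m}(u)$, with $n,m\geq1$, and write
$\beta=\ka/q$. Suppose that $u$ is generic subject to
$T^2u_1\dotsm u_8=\ka^4$ and
\begin{equation}\label{term2}
u_2u_6t^{n-1}q^N=1,\qquad b_1b_5q^{m-1}t^M=1.
\end{equation}
For $\la\in\La_{nN}$ and $\nu\in\La_{mM}$, put
$$x_i=u_2t^{n-i}q^{\la_i},\qquad y_j=b_1q^{m-j}t^{\nu_j},\qquad
W(\la,\nu)=\frac{\rho(x,y)}{\rho(x^0,y^0)},$$
where $(x^0,y^0)$ corresponds to $\la=0$, $\nu=0$. Let
$(n_1,N_1,n_2,N_2)=(M,m,n,N)$ and
\begin{equation}\label{au}
a_1=\frac{u_1}{q^mt^M},\qquad a_5=\frac t{u_1}=\frac{u_5}{pq^mt^M},\qquad a_7=pu_7,
\end{equation}
and put $a_r=u_r$ otherwise. Then $a$ satisfies \eqref{term} and \eqref{bal},
with the same $V$ as $u$, and $u'$ corresponds to $a'$.

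\begin{proposition}\label{dual}
Let $\mu\in\La_{Mm}$ be the conjugate of $\nu$. Then $W(\la,\nu)$ is the term
of $S(a)$ with index $(\mu,\la)$.
\end{proposition}

The analogous statement without the variables $x$ is a form of
\cite[Proposition 4.1]{ro}. As in that paper, we add one box at a time.

\begin{proof}
Put $z_h=a_1t^{M-h}q^{\mu_h}$ for $1\leq h\leq M$. If a box can be added to
$\mu$ in row $h$ and column $j$, then $z_hy_j=\beta/t$, and adding it replaces
$(z_h,y_j)$ by $(qz_h,ty_j)$. Note also that $q\beta^2=pt$. These facts give
the identities of formal sums
\begin{align*}
a_1+(t-1)\sum_hz_h&=u_1-(q-1)\sum_j\beta/y_j,\\
a_5+(t-1)\sum_hz_h^{-1}&=u_5/p-(q-1)\sum_j\beta y_j/p,
\end{align*}
since they hold for $\mu=0$ and both sides change equally when a box is added.
Multiplying by $\zeta$, applying $\tha[\,\cdot\,]$ and removing the powers of
$p$, we obtain
\begin{equation}\label{Y}
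\tha(a_1\zeta,a_5\zeta,a_7\zeta)\prod_{h=1}^M\frac{\tha(t\zeta z_h^\pm)}{\tha(\zeta z_h^\pm)}
=C\,\tha(u_1\zeta,u_5\zeta,u_7\zeta)\prod_{j=1}^m\Phi_j(\zeta),
\end{equation}
where $\Phi_j(\zeta)=\tha(\beta\zeta y_j^\pm)/\tha(q\beta\zeta y_j^\pm)$ and
$C$ is independent of $\zeta$.

Adding a box to $\la$ replaces some $x_i$ by $qx_i$. This multiplies
$1/\tha(\beta x_i^\pm y_j^\pm)$ by $\Phi_j(x_i)/\Phi_j(1/qx_i)$. By
\eqref{step} and \eqref{Y}, $W$ and the term of $S(a)$ change by the same
factor.

Now add a box to $\mu$ in row $h$ and column $j$. Write $z=z_h$ and
$z^\ast=1/qz$. The term of $S(a)$ is multiplied by $A_h(z)/A_h(z^\ast)$, where
$A_h$ is formed with the variables $z_1,\dots,z_M,x_1,\dots,x_n$. Since
$\beta/y_j=tz$ and $\beta y_j=pz^\ast$,
$$\Phi_j(\zeta)\,\frac{\tha(\zeta z^\pm)}{\tha(t\zeta z^\pm)}
=q\,\frac{\tha(\zeta z,\zeta z^\ast)}{\tha(qt\zeta z,qt\zeta z^\ast)}.$$
At both $\zeta=z$ and $\zeta=z^\ast$, the right-hand side equals
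$q\,\tha(1/q,\zeta^2)/\tha(t,qt\zeta^2)$. At these two points, \eqref{Y}
therefore gives
$$A_h(\zeta)=C'\,\frac{\prod_r\tha(u_r\zeta)}{\tha(q\zeta^2,qt\zeta^2)}
\prod_{l\neq j}\Phi_l(\zeta)\prod_{i=1}^n\frac{\tha(t\zeta x_i^\pm)}{\tha(\zeta x_i^\pm)},$$
with the same constant $C'$. Applying $\tha(\omega)=\tha(p/\omega)$ to every
factor turns this into $C'\tilde A(\beta/t\zeta)$, where
$$\tilde A(\eta)=\frac{\prod_r\tha(b_r\eta)}{\tha(\eta^2,t\eta^2)}
\prod_{l\neq j}\frac{\tha(q\eta y_l^\pm)}{\tha(\eta y_l^\pm)}
\prod_{i=1}^n\frac{\tha(\ka\eta x_i^\pm/t)}{\tha(\ka\eta x_i^\pm)}.$$
We have $\beta/tz=y_j$ and $\beta/tz^\ast=p/ty_j$. Moreover,
$$\frac{\tilde A(p\eta)}{\tilde A(\eta)}=\frac{p^2t^{2n+2}q^{2-2m}}{b_1\dotsm b_8}=1.$$
Hence $A_h(z)/A_h(z^\ast)=\tilde A(y_j)/\tilde A(1/ty_j)$. By \eqref{step} and
the symmetry \eqref{sym}, this is the factor acquired by $\rho$ under
$y_j\mapsto ty_j$.
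\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{rains} and \eqref{sym}, we may assume that $n,m\geq1$. Use
$\ka$, $q$, $t$, $v$ and $u_1,u_2,u_3,u_5,u_6,u_7$ as coordinates. The
admissibility of $u$ and $u'$ amounts to inequalities
$|\text{monomial}|<1$. These define a connected open subset of
$(\mathbb C^\ast)^{10}$, on which $Z_{n,m}(u)-Z_{n,m}(u')$ is holomorphic. It
is thus enough to prove the theorem on a non-empty open subset.

Let $v$ have order $0$, and let $u_1,\dots,u_8$ have the orders
$$2,\ 0,\ 1,\ 1,\ 2,\ 0,\ 1,\ 1.$$
Then $u_2,u_6,b_1,b_5$ have order $0$, and the other $u_r$ and $b_r$ have order
$1$ or $2$. For small $\ep$, admissibility only requires these four parameters
and their reflected values to lie in the unit disc. Since $\beta$ has order
$2$, the factor coupling $x$ and $y$ is $1+O(\ep)$. As in \eqref{F},
$$\rho(x,y)=C\,w(x;u_2,u_6,0,0)\,\tilde w(y;b_1,b_5,0,0)\,F(x,y;u),$$
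where the tilde means that $q$ and $t$ are interchanged.

Let $\mathcal L(u)$ be the series obtained by applying the two corresponding
functionals to $F$. By \eqref{gus}, the total mass of $w\tilde w$ depends on
$u$ only through $u_2u_6$ and $b_1b_5$, which are invariant under $u\mapsto u'$.
By Lemma \ref{fun}(2), we must therefore prove that
\begin{equation}\label{goal}\mathcal L(u)=P(u)\mathcal L(u').\end{equation}
All products $u_ru_s$ in $P(u)$ have order $1$, $2$ or $3$. Hence both sides
of \eqref{goal} are $1+O(\ep)$. By Lemma \ref{fun}(1), their coefficients are
Laurent polynomials in $v$ and the six rescaled coordinates $u_r$. Such a
polynomial is zero if it vanishes under \eqref{term2} for all $M,N\geq1$. So we
may assume \eqref{term2}, with the remaining parameters generic.

Lemma \ref{fun}(3), applied to each family, and Proposition \ref{dual} give
$$\mathcal L(u)\sim F(x^0,y^0;u)\sum_{\la,\nu}W(\la,\nu)=F(x^0,y^0;u)\,S(a),$$
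with $a$ as in \eqref{au}. Consequently,
\begin{equation}\label{quot}
\frac{P(u)\mathcal L(u')}{\mathcal L(u)}\sim
P(u)\,\frac{F(vx^0,y^0/v;u')}{F(x^0,y^0;u)}\cdot\frac{S(a')}{S(a)}.
\end{equation}

We compute the first factor on the right using Lemma \ref{prod}, with $u$ in
place of $a$ and
$$s_1=q^{-m},\qquad s_2=t^n,\qquad d_1=ptq^m/u_1,\qquad d_2=t^{1-n}/u_2.$$
The factors of $\rho(x^0,y^0)$ that change under the reflection are of three
kinds. We list each as an argument of $G[\,\cdot\,]$, giving first the part
that is multiplied by $V$ and then the part that is multiplied by $V^{-1}$.

By \eqref{geo}, the density $\De_n$ contributes
$$(U_1-u_2)u_2(s_2-1)\qquad\text{and}\qquad(U_2-d_2)d_2(s_2-1).$$
By the same computation with $q$ and $t$ interchanged, $\De_m$ contributes
$(b_2+b_3+b_4)b_1(q^m-1)$ and $(b_5+\dots+b_8-\bar b)\bar b(q^m-1)$, where
$\bar b=q^{1-m}/b_1=\ka/d_1$. After replacing each monomial $\omega$ by
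$\ka^2/\omega$, these become
$$(U_1-u_1)u_1(s_1-1)\qquad\text{and}\qquad(U_2-d_1)d_1(s_1-1).$$
Finally, the factors $1/\tha(\beta x_i^0/y_j^0)$ and
$1/\tha(\beta y_j^0/x_i^0)$ contribute
$$u_1u_2(s_1-1)(s_2-1)\qquad\text{and}\qquad d_1d_2(s_1-1)(s_2-1),$$
because $\beta\bar b=u_1s_1$ and $\beta b_1=d_1s_1$.

The totals are $X(U_1;u_1,u_2)$ and $X(U_2;d_1,d_2)$. By Lemma \ref{prod},
$$P(u)\,\frac{F(vx^0,y^0/v;u')}{F(x^0,y^0;u)}\sim G[(1-V^{-1})H],$$
where $H$ is evaluated at
$$(s_1,g_1,d_1,a_7)=(q^{-m},\,t^M,\,ptq^m/u_1,\,u_7).$$
On the other hand, \eqref{fin} and \eqref{HK} show that
$S(a)/S(a')=G[(1-V^{-1})H]$, where $H$ is evaluated at
$$(s_1,g_1,d_1,a_7)=(t^M,\,q^{-m},\,tq^m/u_1,\,pu_7).$$
The values of $s_2$, $g_2$, $d_2$ and $a_8$ are the same in the two cases.

Since $H$ is symmetric in $s_1$ and $g_1$, both expressions have the form
$\tha[K/V]/\tha[K]$, with monomials in $K$ that differ only by powers of $p$.
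By \eqref{shift}, their quotient is a power of $V$. Thus the left-hand side of
\eqref{quot} is independent of $\ep$. It equals $1$ at $\ep=0$, which proves
\eqref{goal} and Theorem \ref{main}.

\section{Proof of Corollary \ref{red}}

Let $u_1,\dots,u_8$ have the orders $1,1,1,1,0,0,2,2$, and let $v$ have order
$0$. In this scaling, both sides of $Z_{n,m}(u)=Z_{n,m}(u')$ are power series
in $\ep$. By Lemma \ref{fun} and \eqref{gus}, their coefficients are
meromorphic in the rescaled parameters. We specialize to $u_7u_8=pq^{m+1}$,
which is equivalent to $u_5'u_6'=t^{1-n}$.

On the right, the pole of \eqref{gus} for the variables $x$ is cancelled by the
zero of $G(u_5'u_6')$. By Lemma \ref{fun}(3) with $N_1=0$, the functional
becomes evaluation at $x_i=u_5't^{n-i}$. Hence $G(u_5'u_6')$ times the integral
over $x$ is replaced by
$$C\prod_{j=0}^{n-1}\prod_{s=5}^6\left(\prod_{r\neq5,6}\Ga_{p,q}(t^ju_r'u_s')
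\prod_{l=1}^m\frac1{\tha(\beta t^ju_s'y_l^\pm)}\right),$$
where $C$ does not depend on $m$, $y$ or the $u_r'$ with $r\neq5,6$. The same
argument applies to \eqref{sel}, with four parameters of order $1$ and two of
order $0$, and it yields the same $C$. Comparing with the right-hand side of
\eqref{sel} gives $C=G(t^{n+1})=G(\hat u_5\hat u_6)$.

The gamma factors change $G(u_r'u_s')$ into $G(\hat u_r\hat u_s)$. Since
$$\tha(\beta t^ju_s'y^\pm)=\tha(\ka t^{-j-1}y^\pm/u_s'),$$
the theta factors change $\Ga_{p,t}(\ka y_l^\pm/u_s')$ into
$\Ga_{p,t}(\ka y_l^\pm/\hat u_s)$. We obtain $Z_{n,m}(u)=Z_{0,m}(\hat u)$ as an
identity of power series. Admissibility forces $|t|<|q|^m$, and under this
condition both sides are convergent integrals on a non-empty open set with
$\ep$ small. The general case follows by connectedness, as in the proof of
Theorem \ref{main}.

\medskip

We close with two questions that are not settled here. First, Corollary
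\ref{red} leaves an $m$-fold integral, and we have no product formula over the
torus that is valid for all $n$ and $m$. Second, the symmetry of $G$ in $p$,
$q$ and $t$ suggests adding a third family of $l$ variables, with nomes $q$ and
$t$, so that $T=t^nq^{-m}p^{-l}$. Its coupling to $x$ would involve
$\ka/p=\sqrt{qt/p}$ and so has no expansion at $p=0$. We have not been able to
prove the corresponding extension of Theorem \ref{main}.

\end{document}
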